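\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\RP}{{\mathbb R}_+}
\newcommand{\N}{{\mathbb N}}
\newcommand{\bbW}{{\mathbb W}}
\DeclareMathOperator{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{{\mathbb P}}
\newcommand{\re}{{\mathrm e}}
\newcommand{\ud}{{\mathrm d}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\sP}{{\mathsf P}}

\title{A short proof of the limit theorems\\ for nucleation on an interval}
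\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Brownian particles are deposited on an interval at rate $\lambda$, and any two that meet form a fixed, absorbing island. Georgiou and Wade proved that the islands converge to a Markovian interval-splitting process as $\lambda \to 0$, and that the same process governs the large-time gap statistics for every fixed $\lambda$. We give a short proof of both theorems. The Mecke formula describes the first nucleation up to an error of order $\lambda$, and scaling extends this to a total-variation bound of the same order for the entire infinite trajectory. The fixed-$\lambda$ theorem then reduces to the Markovian case by a zero--one law. The splitting density is identified by one application of Green's identity, and both tails of the gap density are read off from a single formula.
\end{abstract}

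\section{Introduction}
\label{sec:intro}

In the first stage of the growth of a thin film, atoms land on a substrate, diffuse, and bind together into immobile islands. The spacing of these islands has long been studied through lattice models with point islands, for example by Bartelt \& Evans~\cite{be} and Blackman \& Mulheran~\cite{bm}. Georgiou \& Wade~\cite{gw} introduced the following continuum version. The substrate is $[0,1]$, and initially it carries nothing but an island at each end.
\begin{itemize}
\item \emph{Deposition.} The landing sites and times of the particles form a Poisson process of intensity $\lambda>0$ on $[0,1]\times\RP$, where $\RP:=[0,\infty)$.
\item \emph{Diffusion and nucleation.} After landing, particles are \emph{active}, and move as independent standard Brownian motions. An active particle that reaches an island is absorbed. Two active particles that collide both stop, and create a new island at the point of collision; this is a \emph{nucleation}.
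\end{itemize}

The successive configurations of islands need not form a Markov chain, since active particles may be left over at a nucleation. The two main theorems of~\cite{gw} say that this memory becomes negligible when $\lambda$ is small, or when time is large. In this paper we deduce both theorems from one estimate, which involves only the first nucleation in an empty interval.

We state the theorems in \S\ref{sec:results}, the first in a stronger form than in~\cite{gw}, and in \S\ref{sec:discussion} we compare the proofs and record our sources. The model is constructed in \S\ref{sec:construction}. The estimate for the first nucleation is in \S\ref{sec:splitting}; it is applied to small $\lambda$ in \S\ref{sec:sparse} and to fixed $\lambda$ in \S\ref{sec:fixed}. The remaining sections concern the limit. We compute the splitting density in \S\ref{sec:triangle} and its behaviour at zero in \S\ref{sec:density}, and in \S\ref{sec:gaps} we obtain the gap statistics. There, as in~\cite{gw}, we use the strong law of Brennan \& Durrett~\cite{bd2} for Markovian splitting. It is the only result beyond textbook material on which the two theorems rely.

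\section{Main results}
\label{sec:results}

For $n\geq0$, let $\Delta_n$ be the set of partitions $z=(z_0,\ldots,z_{n+1})$ with $0=z_0<\cdots<z_{n+1}=1$. We call the intervals $(z_{i-1},z_i)$ the \emph{gaps} of $z$. Write $\cZ_n\in\Delta_n$ for the list of islands just after the $n$th nucleation, and $\cZ:=(\cZ_n)_{n\geq0}$. Lemma~\ref{lem:basic} shows that this is a.s.\ an infinite sequence.

Following~\cite{gw}, for $v\in[0,1]$ set
\begin{equation}
\label{eq:psi}
\psi(v):=\frac{24}{\pi^4}\sum_{n\text{ odd}}\Bigl(\frac{4}{n^4}\tanh\frac{n\pi}{2}-\frac{\pi}{n^3}\Bigr)\sin n\pi v,
\qquad \mu:=\int_0^1\psi(v)\,\ud v,
\end{equation}
where the sum is over positive odd $n$. We will see in \S\ref{sec:triangle} that $\psi\geq0$ and $\mu>0$. Thus $\phi_0:=\psi/\mu$ is a continuous probability density, symmetric about $1/2$; let $\Phi_0$ be the corresponding law.

The \emph{interval-splitting process} with parameters $r_0(\ell)=\ell^4$ and $\Phi_0$ is the Markov chain $\cS=(\cS_n)_{n\geq0}$, with $\cS_n\in\Delta_n$, that evolves as follows. At each step it selects a gap, with probability proportional to the fourth power of its length, and divides it at an independent relative position with law $\Phi_0$. We write $\dtv$ for the total-variation distance between two laws, i.e., the supremum of the differences between the probabilities that they give to an event.

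\begin{theorem}
\label{thm:sparse}
There is an absolute constant $C<\infty$ such that $\dtv(\cZ,\cS)\leq C\lambda$ for all $\lambda>0$. In particular, as $\lambda\to0$ the finite-dimensional distributions of $\cZ$ converge in total variation to those of $\cS$.
\end{theorem}

The second sentence is Theorem~2.1 of~\cite{gw}. The next result is Theorem~2.2 of~\cite{gw}. Let $N_n(x)$ count the interior points of $\cZ_n$ that lie in $[0,x]$. Let $\cE_n(x)$ be the proportion of the $n+1$ gaps of $\cZ_n$ whose length is at most $x/(n+1)$, and let $\tilde L_n$ be $n+1$ times the length of a uniformly chosen gap.

\begin{theorem}
\label{thm:fixed}
Fix $\lambda\in(0,\infty)$.
\begin{itemize}
\item[(i)] Almost surely, $\sup_{x\in[0,1]}|n^{-1}N_n(x)-x|\to0$ as $n\to\infty$.
\item[(ii)] There is a continuous probability density $g_0$ on $\RP$, determined by $r_0$ and $\phi_0$ through~\eqref{eq:g} below, such that for every $x\in\RP$, as $n\to\infty$,
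\[
\cE_n(x)\to\int_0^x g_0(y)\,\ud y\quad\text{a.s.},\qquad\text{and}\qquad \Pr(\tilde L_n\leq x)\to\int_0^x g_0(y)\,\ud y .
\]
For some constants $c_{g,0},c_{g,\infty},\theta\in(0,\infty)$, this density satisfies
\begin{equation}
\label{eq:tails}
g_0(x)\sim c_{g,0}\,x^2\ \text{ as }x\to0,\qquad g_0(x)\sim c_{g,\infty}\,x^{-2}\re^{-\theta x^4}\ \text{ as }x\to\infty .
\end{equation}
\end{itemize}
\end{theorem}

\section{Discussion}
\label{sec:discussion}

The only earlier proof of these theorems that we know is that of Georgiou \& Wade~\cite{gw}. They take the nucleations in chronological order, and estimate the conditional law of the next one given an arbitrary configuration of islands. This obliges them to treat all gaps at once. They need Foster--Lyapunov bounds on the time taken to clear the substrate, estimates for competing and for multiple nucleations during that time, and two supermartingale arguments to show that the largest gap shrinks fast enough for the errors to be summable.

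We take the nucleations in genealogical order, and approximate the \emph{lifetime} of each gap together with its splitting point. The lifetimes determine the chronological order, so competition between gaps never has to be estimated. A gap of length $\ell$ contributes an error $O(\lambda\ell^3)$, and the expected sum of the cubes of the lengths contracts by a fixed factor in each generation. Hence the total error is a geometric series, and none of the estimates just listed is needed.

There are two further simplifications. In~\cite{gw}, $\psi$ is found by computing the exit law of Brownian motion from each point of a triangle, and then integrating over the triangle. Here Green's identity gives the Fourier coefficients directly, as elementary integrals in one variable. Also, the tails~\eqref{eq:tails} are obtained in~\cite{gw} from an iterated integral inequality, a Tauberian theorem, and Laplace's method. Here they follow from~\eqref{eq:g} by dominated and monotone convergence. The longer route of~\cite{gw} has by-products that we do not recover, namely the exit law from a fixed point and tail asymptotics for other splitting parameters.

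Several ingredients are taken from~\cite{gw}: the scaling relation, restarting when no particle is active, coupling from a late time onwards, and the reduction to a triangle. The harmonic functions of \S\ref{sec:triangle} also occur in their calculation. The use of monotonicity to bound a hazard rate in \S\ref{sec:splitting} is in the spirit of Janson~\cite{janson} and Boppana \& Spencer~\cite{bs}, and the induction in \S\ref{sec:sparse} resembles the contraction method for recursive structures~\cite{rr}. In \S\ref{sec:gaps}, the moment formula and the size-biasing identity are known facts about exponential functionals; see Bertoin \& Yor~\cite[Theorems~2 and~6]{by}. The upper-tail constant $\Exp\re^R$ appears in Maulik \& Zwart~\cite{mz}, and Haas~\cite{haas} gives density asymptotics in much greater generality. We include the few lines needed to prove these facts in our case.

\section{Construction, restarting, and scaling}
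\label{sec:construction}

Let $\bbW$ be the law of a standard Brownian path $w$ with $w(0)$ uniform on $(0,1)$, and let $\tau=\tau(w)$ be its exit time from $(0,1)$. The mean exit time from the starting point $x$ is
\[ Q(x):=x(1-x), \]
so $\Exp\tau=1/6$. Also $\Exp(\tau^2)<\infty$. A \emph{particle} is a pair $(s,w)$, where $s\in\RP$ is its deposition time; its \emph{free position} at time $t\geq s$ is $w(t-s)$. Let $\cP$ be a Poisson process of particles with intensity $\lambda\,\ud s\,\bbW(\ud w)$.

Each particle follows its free path until it is absorbed or nucleates. Finitely many particles land in any bounded time interval, and a.s.\ no two events coincide, because planar Brownian motion does not hit points. So the model can be built from $\cP$ one event at a time.

Call $(s,w)$ \emph{present} at the times $t\in[s,s+\tau(w))$. This notion ignores all other particles, and every active particle is present. For $s,a\geq0$, the number of particles that are present at some time in $[s,s+a]$ is Poisson, with mean
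\begin{equation}
\label{eq:present}
\lambda a+\lambda\int_0^s\Pr(\tau>u)\,\ud u\leq\lambda\bigl(a+\tfrac16\bigr).
\end{equation}

Let $\cF_t$ be generated by the particles deposited up to time $t$, including their entire free paths. We use two properties of the model.
\begin{itemize}
\item \emph{Restarting.} Let $\sigma$ be a finite stopping time. Given $\cF_\sigma$, on the event that no particle remains active at time $\sigma$, the gaps evolve as independent copies of the model, each on its own interval and started empty. This follows from the strong Markov property of $\cP$, the independence of its restrictions to disjoint sets, and the fact that active particles cannot cross islands.
\item \emph{Scaling.} Dividing space by $\ell$ and time by $\ell^2$ turns the model with rate $\lambda$ on an interval of length $\ell$ into the model with rate $\lambda\ell^3$ on a unit interval. Indeed, this map preserves Brownian motion and divides space-time areas by $\ell^3$.
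\end{itemize}
Write $M_t$ for the largest gap length at time $t$.

\begin{lemma}
\label{lem:basic}
For every $\lambda>0$, the following hold a.s.
\begin{itemize}
\item[(i)] The set of all islands ever formed is dense in $[0,1]$. Hence every gap is eventually split, and $M_t\to0$ as $t\to\infty$.
\item[(ii)] There are infinitely many $k\in\N$ such that no particle is active at time $k$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix an open interval $J\subseteq(0,1)$ with rational endpoints. For $k\in\N$, consider the event that some two particles land in $J$ during $[k,k+1)$ and their free paths collide before either leaves $J$. These events are independent and have the same positive probability, so a.s.\ one of them occurs. The two particles then nucleate in $J$, unless one of them has already stopped, necessarily at an island in $J$. This proves~(i).

By~\eqref{eq:present}, with probability at least $\re^{-\lambda/6}$ no particle is present at time $k$. By Fatou's lemma, the event that this happens for infinitely many $k$ has positive probability. This event is unaffected by deleting the particles deposited before any fixed time, since there are finitely many of them and each is present for a finite time. Kolmogorov's zero--one law gives~(ii).
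\end{proof}

\section{The first nucleation}
\label{sec:splitting}

Say that particles $p$ and $q$ \emph{meet} if their free positions agree at a time when both are present. Let $t(p,q)$ be the first such time, or $\infty$ if there is none, and let $v(p,q)$ be the location. For a configuration $\eta$ of particles, let $T(\eta)$ be the infimum of $t(p,q)$ over distinct $p,q\in\eta$. Note that \emph{deleting particles cannot decrease $T(\eta)$}.

Until the first nucleation, being active is the same as being present. So the first nucleation occurs at time $T:=T(\cP)$. Let $V$ be its location, and let $E$ be the event that it leaves no particle active.

Define a measure $\kappa$ on $\RP\times(0,1)$ by
\[
\kappa(A):=\int_0^\infty\Pr\bigl((t(p,q_u),v(p,q_u))\in A\bigr)\,\ud u,\qquad p=(0,w),\quad q_u=(u,w'),
\]
where $w,w'$ are independent with law $\bbW$, and pairs that do not meet contribute nothing. Thus $\kappa$ records the age of the older particle at a meeting, and the meeting place. A meeting requires $u\leq t(p,q_u)<\tau(w)$, so $\kappa$ has mass at most $\Exp\tau$, and
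\begin{equation}
\label{eq:age}
\int a\,\kappa(\ud a,\ud v)\leq\Exp(\tau^2).
\end{equation}
We postpone the following calculation to \S\ref{sec:triangle}.

\begin{proposition}
\label{prop:marginal}
The second marginal of $\kappa$ is $\psi(v)\,\ud v$, and its mass $\mu$ is positive.
\end{proposition}

Let $\varpi(\ud x,\ud v):=\re^{-x}\,\ud x\,\Phi_0(\ud v)$, a probability measure on $\RP\times(0,1)$. Here is the estimate on which both theorems rest.

\begin{proposition}
\label{prop:first}
There is an absolute constant $C_1<\infty$ such that, for all $\lambda>0$ and all measurable $f:\RP\times(0,1)\to[0,1]$,
\[
\Exp\bigl[f(\mu\lambda^2T,V);E\bigr]\geq\int f\,\ud\varpi-C_1\lambda .
\]
\end{proposition}

\begin{proof}
The Mecke formula~\cite[Theorem~4.4]{lp} states that, for measurable $F\geq0$, the mean of $\sum_{p\neq q}F(p,q,\cP\setminus\{p,q\})$ is the integral of $\Exp F(p,q,\cP)$ over $p$ and $q$, each with respect to the intensity of $\cP$. By the definition of $\kappa$, it follows that for measurable $H\geq0$,
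\begin{equation}
\label{eq:mecke}
\Exp\sum_{(p,q)}H\bigl(s_p,t(p,q),v(p,q),\cP\setminus\{p,q\}\bigr)
=\lambda^2\int\kappa(\ud a,\ud v)\int_a^\infty\Exp H(t-a,t,v,\cP)\,\ud t .
\end{equation}
The sum is over the pairs in $\cP$ that meet, with $p$ the older particle and $s_p$ its deposition time. Put $\omega:=\mu\lambda^2$. We apply~\eqref{eq:mecke} twice.

First, the pair that nucleates at time $T$ satisfies $T(\cP\setminus\{p,q\})\geq t(p,q)$. Since $\kappa$ has mass $\mu$, we get $\Pr(T\in B)\leq\omega\int_B\Pr(T\geq t)\,\ud t$ for Borel $B\subseteq\RP$. Thus $T$ has a density, and its hazard rate is at most $\omega$. Hence
\begin{equation}
\label{eq:survival}
\Pr(T>t)\geq\re^{-\omega t},\qquad t\geq0 .
\end{equation}

Second, let $A(s,t)$ be the set of configurations $\eta$ such that $T(\eta)>t$ and no particle of $\eta$ is present at any time in $[s,t]$. Split $\cP$ into the particles $\cP'$ that are present at some time in $[s,t]$ and the remainder $\cP''$. These are independent, and $T(\cP'')\geq T$. So, by~\eqref{eq:present} and~\eqref{eq:survival},
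\[
\Pr(\cP\in A(s,t))=\Pr(\cP'=\emptyset)\,\Pr(T(\cP'')>t)\geq\re^{-\lambda(t-s+1/6)}\,\re^{-\omega t}.
\]
Suppose that $p,q$ meet and $\cP\setminus\{p,q\}\in A(s_p,t(p,q))$. Then no other pair meets by time $t(p,q)$, and no other particle is present at that time. So $p,q$ produce the first nucleation, and $E$ occurs. In particular there is at most one such pair, and~\eqref{eq:mecke} gives
\[
\Exp\bigl[f(\omega T,V);E\bigr]\geq\lambda^2\int\kappa(\ud a,\ud v)\,\re^{-\lambda(a+1/6)}\int_a^\infty f(\omega t,v)\,\re^{-\omega t}\,\ud t .
\]
If we drop the factor $\re^{-\lambda(a+1/6)}$ and extend the inner integral to $\RP$, the right-hand side becomes $\int f\,\ud\varpi$, by Proposition~\ref{prop:marginal}. The resulting increase is largest when $f\equiv1$, and then it equals
\[
\frac1\mu\int\bigl(1-\re^{-\lambda(a+1/6)-\omega a}\bigr)\,\kappa(\ud a,\ud v)\leq\frac\lambda6+\frac{\lambda+\mu\lambda^2}{\mu}\Exp(\tau^2),
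\]
by~\eqref{eq:age}. This proves the result for $\lambda\leq1$. For $\lambda>1$ it is trivial, provided we take $C_1\geq1$.
\end{proof}

\section{Sparse deposition regime}
\label{sec:sparse}

For $z\in\Delta_{n_0}$, let $\cZ^z=(\cZ^z_n)_{n\geq n_0}$ be the sequence of partitions in the model started with islands at $z$ and no active particles. Let $\cS^z=(\cS^z_n)_{n\geq n_0}$ be the interval-splitting process started from $z$. Theorem~\ref{thm:sparse} is the case $n_0=0$ of the next result.

\begin{proposition}
\label{prop:path}
There is an absolute constant $C<\infty$ such that, for all $\lambda>0$ and every partition $z$, with gap lengths $\ell_1,\ldots,\ell_{n_0+1}$,
\[
\dtv(\cZ^z,\cS^z)\leq C\lambda\sum_j\ell_j^3 .
\]
\end{proposition}

We first encode the process by a tree. When a gap splits, call the two new gaps its left and right children. By Lemma~\ref{lem:basic}(i), each initial gap is the root of a complete binary tree. Suppose that a gap $J$ of length $|J|$ exists for a time $T_J$ and then splits at relative position $V_J$. Give it the \emph{mark}
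\[
\bigl(\mu\lambda^2|J|^4\,T_J,\ V_J\bigr).
\]
Let $\sP_\lambda$ be the law of the tree of marks for the model on $[0,1]$. Scaling leaves the marks unchanged, since $(\lambda\ell^3)^2(|J|/\ell)^4(T_J/\ell^2)=\lambda^2|J|^4T_J$. So an empty gap of length $\ell$ generates a tree of marks with law $\sP_{\lambda\ell^3}$.

Measure time in units of $1/(\mu\lambda^2)$. Then the initial partition and the marks determine the positions and lifetimes of all the gaps, and hence the sequence of partitions, by a rule that does not involve $\lambda$. Let $\sP_0$ be the law under which the marks are independent with distribution $\varpi$. Applied to independent trees with law $\sP_0$, the same rule produces a process in which each gap $J$ independently splits at rate $|J|^4$, at a relative position with law $\Phi_0$. We call this process the \emph{fragmentation}. Its total jump rate is at most $1$, and its jump chain is $\cS^z$, by the lack of memory of the exponential distribution.

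\begin{proof}[Proof of Proposition~\ref{prop:path}]
The initial gaps generate independent trees, and $\dtv$ is subadditive over product measures. So it suffices to show that $\dtv(\sP_\lambda,\sP_0)\leq C\lambda$ for all $\lambda>0$. Set
\begin{equation}
\label{eq:gamma}
b(v):=v^3+(1-v)^3,\qquad\gamma:=\int b\,\ud\Phi_0<1,\qquad C:=\frac{C_1}{1-\gamma}.
\end{equation}
Let $d_k(\lambda)$ be the total-variation distance between $\sP_\lambda$ and $\sP_0$ restricted to the first $k$ generations, so that $d_0=0$. Suppose that $d_k(\lambda)\leq C\lambda$ for all $\lambda>0$.

Let $A$ be an event determined by the marks in the first $k+1$ generations, and let $F(x,v)$ be its $\sP_0$-probability given that the root has mark $(x,v)$. Restart the model at time $T$. Given $\cF_T$, on $E$, the two subtrees of the root are independent, with laws $\sP_{\lambda V^3}$ and $\sP_{\lambda(1-V)^3}$. By the inductive hypothesis, on $E$ the conditional probability of $A$ is at least $f(\mu\lambda^2T,V)$, where
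\[
f(x,v):=\max\{F(x,v)-C\lambda b(v),0\}\in[0,1].
\]
Proposition~\ref{prop:first} now gives
\[
\sP_\lambda(A)\geq\int f\,\ud\varpi-C_1\lambda\geq\sP_0(A)-C\gamma\lambda-C_1\lambda=\sP_0(A)-C\lambda .
\]
The same holds for the complement of $A$, so $d_{k+1}(\lambda)\leq C\lambda$. Thus the bound holds for every $k$. It extends to the whole tree, because the events determined by finitely many generations form a generating algebra.
\end{proof}

\section{Fixed-rate deposition regime}
\label{sec:fixed}

Call a measurable set $G\subseteq\prod_{n\geq0}\Delta_n$ a \emph{tail set} if membership of $G$ is unaffected by changing finitely many terms. It then makes sense to ask whether $\cZ^z$ or $\cS^z$ belongs to~$G$.

\begin{proposition}
\label{prop:transfer}
Let $G$ be a tail set such that $\Pr(\cS^z\in G)=1$ for every partition $z$. Then $\Pr(\cZ\in G)=1$ for every $\lambda>0$.
\end{proposition}

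\begin{proof}
The cubes of the gap lengths at time $k$ sum to at most $M_k^2$. By restarting and Proposition~\ref{prop:path}, on the event that no particle is active at time $k$,
\[
\Pr(\cZ\in G\mid\cF_k)\geq1-C\lambda M_k^2 .
\]
Lemma~\ref{lem:basic} therefore shows that $\limsup_{k\to\infty}\Pr(\cZ\in G\mid\cF_k)=1$, a.s. By L\'evy's zero--one law, these conditional probabilities converge a.s.\ to the indicator of $\{\cZ\in G\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
The density $g_0$ is constructed in Lemma~\ref{lem:g}, which also gives its continuity and~\eqref{eq:tails}. Each of the almost-sure limits in the theorem defines a tail set, and by Proposition~\ref{prop:markov} this set a.s.\ contains $\cS^z$, for every $z$. By Proposition~\ref{prop:transfer}, it a.s.\ contains $\cZ$. Finally, $\Pr(\tilde L_n\leq x)=\Exp\cE_n(x)$, so the remaining limit follows by bounded convergence.
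\end{proof}

\section{Brownian motion in a triangle}
\label{sec:triangle}

Here we identify the second marginal $\Psi$ of $\kappa$, by integrating harmonic functions against it.

\begin{proof}[Proof of Proposition~\ref{prop:marginal}]
In the definition of $\kappa$, consider the two particles at the time $u$ when the younger one lands. Its position is uniform, and the older one must still be present. After integration over $u$, the position of the older particle is governed by the occupation measure of Brownian motion started uniformly and killed on leaving $(0,1)$. From the Green function of the interval, this measure has density
\[
\int_0^1 2(x\wedge y)\bigl(1-(x\vee y)\bigr)\,\ud x=Q(y).
\]

Now let $x$ be the distance of the left particle from $0$, and $y$ the distance of the right particle from $1$. Either particle may be the older, and $Q(1-y)=Q(y)$. So $(x,y)$ starts with density $Q(x)+Q(y)$ on the triangle $D:=\{x,y>0,\ x+y<1\}$. It then moves as a planar Brownian motion, and the particles meet at $v$ precisely when it exits $D$ at $(v,1-v)$. If $h$ is harmonic on $\R^2$ and vanishes on both axes, optional stopping gives
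\[
\int h(v,1-v)\,\Psi(\ud v)=\int_D\bigl(Q(x)+Q(y)\bigr)h(x,y)\,\ud x\,\ud y=-\frac12\int_D h\,\nabla^2P\,\ud x\,\ud y,
\]
where $P(x,y):=Q(x)Q(y)$. The polynomial $P$ also vanishes on both axes. At the point $(v,1-v)$ of the hypotenuse, $P=Q(v)^2$ and $\partial_xP+\partial_yP=0$. Only one boundary term in Green's identity survives, and we obtain
\begin{equation}
\label{eq:green}
\int h(v,1-v)\,\Psi(\ud v)=\frac12\int_0^1Q(v)^2\,(\partial_xh+\partial_yh)(v,1-v)\,\ud v .
\end{equation}
For example, $h=xy$ gives $\int Q\,\ud\Psi=1/60$, so $\Psi$ has positive mass.

Let $k=n\pi$ with $n$ odd, so that $\cos(k/2)=0$ and $\epsilon:=\sin(k/2)=\pm1$. In the coordinates $s=(x+y)/2$ and $t=(x-y)/2$, take
\[
h:=\cosh ks\,\cos kt-\cos ks\,\cosh kt .
\]
This is harmonic, and it vanishes on the axes $s=\pm t$. On the hypotenuse we have $s=1/2$, $t=v-1/2$, $Q(v)=1/4-t^2$, and
\[
h=\epsilon\cosh(k/2)\sin kv,\qquad \partial_xh+\partial_yh=\partial_sh=k\bigl(\sinh(k/2)\cos kt+\epsilon\cosh kt\bigr).
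\]
Integration by parts gives
\begin{align*}
\int_{-1/2}^{1/2}\bigl(\tfrac14-t^2\bigr)^2\cos kt\,\ud t&=\epsilon\Bigl(\frac{48}{k^5}-\frac4{k^3}\Bigr),\\
\int_{-1/2}^{1/2}\bigl(\tfrac14-t^2\bigr)^2\cosh kt\,\ud t&=\Bigl(\frac{48}{k^5}+\frac4{k^3}\Bigr)\sinh\frac k2-\frac{24}{k^4}\cosh\frac k2 .
\end{align*}
Substituting into~\eqref{eq:green} and comparing with~\eqref{eq:psi}, we find
\[
\int\sin kv\,\Psi(\ud v)=\frac{48}{k^4}\tanh\frac k2-\frac{12}{k^3}=\int_0^1\psi(v)\sin kv\,\ud v .
\]
For even $n$ the first and last integrals both vanish, since $\Psi$ and $\psi$ are symmetric about $1/2$. A finite signed measure on $(0,1)$ is determined by its sine coefficients, as one sees by extending it to an odd measure on $(-1,1)$. Hence $\Psi(\ud v)=\psi(v)\,\ud v$.
\end{proof}

\section{The splitting density near zero}
\label{sec:density}

Both tails of $g_0$ depend on the following property of $\phi_0$, which was found in~\cite{gw}.

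\begin{lemma}
\label{lem:zero}
As $v\to0$, $\phi_0(v)=\phi_0(1-v)\sim3v^2/\mu$.
\end{lemma}

\begin{proof}
Let $j$ and $k$ range over the positive odd multiples of $\pi$. We use the standard expansions $Q(v)=8\sum_kk^{-3}\sin kv$ on $[0,1]$, $\sum_kk^{-2}=1/8$, and $\tanh(k/2)=4k\sum_j(j^2+k^2)^{-1}$. By the first,
\[
\psi(v)=H(v)-3v+3v^2,\qquad\text{where}\quad H(v):=96\sum_k\frac{\tanh(k/2)}{k^4}\sin kv .
\]
The function $H$ is odd and twice continuously differentiable on $\R$, so $H(v)=H'(0)v+o(v^2)$. Symmetrizing in $j$ and $k$,
\[
H'(0)=384\sum_{j,k}\frac1{k^2(j^2+k^2)}=192\sum_{j,k}\frac1{j^2k^2}=3 .
\]
Thus $\psi(v)=3v^2+o(v^2)$.
\end{proof}

\section{Limiting gap statistics}
\label{sec:gaps}

It remains to study the fragmentation of \S\ref{sec:sparse}. Let $W$ have density $2v\phi_0(v)$ on $(0,1)$, and set
\[
m:=-\Exp\log W\in(0,\infty),\qquad w_j:=\Exp(W^{4j}).
\]
For $x\in[0,\infty]$, let $K_t(x)$ be the number of gaps of the fragmentation at time $t$ whose length is at most $xt^{-1/4}$. We quote the strong law of Brennan \& Durrett~\cite[pp.~113--114]{bd2}, specialized to exponent $4$ and to the bounded, symmetric density $\phi_0$. The moments below are also recorded in~\cite[\S3.4]{bg}.

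\begin{theorem}[Brennan \& Durrett]
\label{thm:bd}
There is a positive random variable $Y$, with $\rho:=\Exp(Y^{-1/4})\in(0,\infty)$ and
\begin{equation}
\label{eq:Y}
\Exp(Y^{k+1})=\frac{k!}{4m}\prod_{j=1}^k\frac1{1-w_j},\qquad k=0,1,2,\ldots,
\end{equation}
such that, for the fragmentation started from the single gap $(0,1)$ and each $x\in[0,\infty]$,
\begin{equation}
\label{eq:bd}
\lim_{t\to\infty}t^{-1/4}K_t(x)=\Lambda(x):=\Exp\bigl[Y^{-1/4};Y\leq x^4\bigr],\quad\text{a.s.}
\end{equation}
\end{theorem}

Let $W_1,W_2,\ldots$ be copies of $W$, and let $\xi_0,\xi_1,\ldots$ be unit-mean exponential variables, all independent. Set $\theta:=\rho^{-4}$ and $R:=\sum_{i\geq1}\xi_i(W_1\cdots W_i)^4$. Define $g_0(0):=0$ and
\begin{equation}
\label{eq:g}
g_0(x):=\frac{\re^{-\theta x^4}}{mx^2}\,\Exp\bigl[\re^R;R\leq\theta x^4\bigr],\qquad x>0 .
\end{equation}

\begin{lemma}
\label{lem:g}
The function $g_0$ is a continuous probability density on $\RP$, with distribution function $x\mapsto\Lambda(x/\rho)/\rho$. It satisfies~\eqref{eq:tails}, with
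\[
c_{g,0}=\frac{6\theta}{\mu},\qquad c_{g,\infty}=\frac1m\prod_{j\geq1}\frac1{1-w_j}<\infty .
\]
\end{lemma}

\begin{proof}
Let $I:=\xi_0+R$. All moments of $I$ are finite, by Minkowski's inequality. The variable $R$ has the law of $W^4I$, with $W$ independent of $I$; in particular, it has no atoms. Conditioning on $R$ shows that $I$ has the continuous density
\[
f(u):=\re^{-u}\Exp[\re^R;R\leq u],\qquad\text{so that}\quad g_0(x)=\frac{f(\theta x^4)}{mx^2}.
\]
Put $c_k:=\Exp(I^k)/k!$. The binomial theorem gives
\[
c_k=\sum_{j=0}^k\frac{\Exp(R^j)}{j!}=\sum_{j=0}^kw_jc_j .
\]
Hence $c_k-c_{k-1}=w_kc_k$, and $c_k=\prod_{j=1}^k(1-w_j)^{-1}$. By Lemma~\ref{lem:zero}, $\phi_0(v)$ is at most a constant times $(1-v)^2$, so $w_j=O(j^{-3})$. Letting $k\to\infty$,
\begin{equation}
\label{eq:expR}
\Exp\re^R=\lim_{k\to\infty}c_k=\prod_{j\geq1}\frac1{1-w_j}<\infty .
\end{equation}

Since the $c_k$ are bounded, the law of $I$ is determined by its moments. By~\eqref{eq:Y}, the measure $4my\,\Pr(Y\in\ud y)$ has the same moments. Therefore $Y$ has density $f(y)/(4my)$, and in particular $\Exp(1/I)=4m$. Substituting $y=\theta u^4$, we get
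\[
\frac{\Lambda(x/\rho)}{\rho}=\int_0^{\theta x^4}\frac{f(y)}{4m\rho\,y^{5/4}}\,\ud y=\int_0^xg_0(u)\,\ud u .
\]
Taking $x=\infty$ shows that $g_0$ is a probability density.

The asymptotics at infinity follow from~\eqref{eq:g} and~\eqref{eq:expR} by monotone convergence. For those at zero, let $\beta(u):=\Pr(W^4\leq u)/u$. By Lemma~\ref{lem:zero}, $\beta(u)\to3/(2\mu)$ as $u\to0$, and so $\beta$ is bounded on $(0,\infty)$. By dominated convergence, as $u\to0$,
\[
\frac{\Pr(R\leq u)}{u}=\Exp\Bigl[\frac{\beta(u/I)}{I}\Bigr]\to\frac{3}{2\mu}\cdot4m=\frac{6m}{\mu}.
\]
Since $\re^{-u}\Pr(R\leq u)\leq f(u)\leq\Pr(R\leq u)$, we conclude that $g_0(x)\sim6\theta x^2/\mu$. This also gives continuity at $0$.
\end{proof}

\begin{proposition}
\label{prop:markov}
Let $z$ be any partition, and define $N_n$ and $\cE_n$ from $\cS^z_n$ in place of $\cZ_n$. Then, a.s., $n^{-1}N_n(x)\to x$ uniformly on $[0,1]$, and $\cE_n(x)\to\int_0^xg_0(y)\,\ud y$ for all $x\in\RP$.
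\end{proposition}

\begin{proof}
The functions $K_t$ are monotone, and $\Lambda$ is continuous on $[0,\infty]$ by Lemma~\ref{lem:g}. So the convergence in~\eqref{eq:bd} is a.s.\ uniform in $x$.

Now run the fragmentation from $z$. Let $J$ be the gap at a given vertex of one of the trees, created at time $s$, say. Its descendants at time $t\geq s$ form a copy of the fragmentation of $(0,1)$, observed at time $|J|^4(t-s)$ and with lengths multiplied by $|J|$. Hence their contribution $K^J_t(x)$ to $K_t(x)$ satisfies
\begin{equation}
\label{eq:local}
t^{-1/4}K_t^J(x)\to|J|\,\Lambda(x),\quad\text{uniformly in }x\in[0,\infty].
\end{equation}
Almost surely this holds for all $J$, as there are countably many vertices.

Sum~\eqref{eq:local} over the initial gaps, and evaluate at the first time $t_n$ at which there are $n+1$ gaps; note that $t_n\to\infty$. Taking $x=\infty$ gives $(n+1)t_n^{-1/4}\to\rho$, and then
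\[
\cE_n(x)=\frac1{n+1}K_{t_n}\Bigl(\frac{x\,t_n^{1/4}}{n+1}\Bigr)\to\frac{\Lambda(x/\rho)}{\rho}=\int_0^xg_0(y)\,\ud y .
\]

If $y$ is an endpoint of some gap, then $[0,y]$ is tiled by finitely many gaps. Summing~\eqref{eq:local} over these, with $x=\infty$, gives $N_n(y)/n\to y$. Such points $y$ are a.s.\ dense, because the cubes of the lengths in generation $k$ have expected sum at most $\gamma^k$, with $\gamma<1$ as in~\eqref{eq:gamma}. Since each $N_n$ is monotone, the convergence is uniform on $[0,1]$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:transfer} applies equally to other almost-sure asymptotics. For instance, Theorem~A of the preprint~\cite{djpp}, in the finite-activity case, says that the largest gap of the fragmentation of $(0,1)$ is a.s.\ asymptotic to $((\log t)/(4t))^{1/4}$. By scaling, the same holds from every initial partition. Since $t_n\sim(n/\rho)^4$, that theorem implies that for every $\lambda>0$ the largest gap of $\cZ_n$ is a.s.\ asymptotic to $\rho(\log n)^{1/4}/n$. This is the order conjectured in~\cite[\S7]{gw}.
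\end{remark}

\begin{thebibliography}{99}

\bibitem{be} M.C.\ Bartelt and J.W.\ Evans, Scaling analysis of diffusion-mediated island growth in surface adsorption processes. \emph{Phys.\ Rev.\ B} {\bf 46} (1992) 12675--12687.

\bibitem{bg} J.\ Bertoin and A.V.\ Gnedin, Asymptotic laws for nonconservative self-similar fragmentations. \emph{Electron.\ J.\ Probab.} {\bf 9} (2004) 575--593.

\bibitem{by} J.\ Bertoin and M.\ Yor, Exponential functionals of L\'evy processes. \emph{Probab.\ Surv.} {\bf 2} (2005) 191--212.

\bibitem{bm} J.A.\ Blackman and P.A.\ Mulheran, Scaling behavior in submonolayer film growth: a one-dimensional model. \emph{Phys.\ Rev.\ B} {\bf 54} (1996) 11681--11692.

\bibitem{bs} R.\ Boppana and J.\ Spencer, A useful elementary correlation inequality. \emph{J.\ Combin.\ Theory Ser.\ A} {\bf 50} (1989) 305--307.

\bibitem{bd2} M.D.\ Brennan and R.\ Durrett, Splitting intervals II: limit laws for lengths. \emph{Probab.\ Theory Related Fields} {\bf 75} (1987) 109--127.

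\bibitem{djpp} P.\ Dyszewski, S.G.G.\ Johnston, S.\ Palau, and J.\ Prochno, The largest fragment in self-similar fragmentation processes of positive index. arXiv:2409.11795.

\bibitem{gw} N.\ Georgiou and A.R.\ Wade, Deposition, diffusion, and nucleation on an interval. \emph{Ann.\ Appl.\ Probab.} {\bf 32} (2022) 4849--4892. arXiv:2010.00671.

\bibitem{haas} B.\ Haas, Precise asymptotics for the density and the upper tail of exponential functionals of subordinators. arXiv:2106.08691.

\bibitem{janson} S.\ Janson, Bounds on the distributions of extremal values of a scanning process. \emph{Stochastic Process.\ Appl.} {\bf 18} (1984) 313--328.

\bibitem{lp} G.\ Last and M.\ Penrose, \emph{Lectures on the Poisson Process}. Cambridge University Press, Cambridge, 2017.

\bibitem{mz} K.\ Maulik and B.\ Zwart, Tail asymptotics for exponential functionals of L\'evy processes. \emph{Stochastic Process.\ Appl.} {\bf 116} (2006) 156--177.

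\bibitem{rr} U.\ R\"osler and L.\ R\"uschendorf, The contraction method for recursive algorithms. \emph{Algorithmica} {\bf 29} (2001) 3--33.

\end{thebibliography}

\end{document}
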